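\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vr}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of band preservers]{A short proof of the stability of band preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Oikhberg and Tradacete: on an order continuous Banach lattice, every $\varepsilon$-band preserving operator $T$ lies within $4\varepsilon$ of a band preserving operator of norm at most $\|T\|$. Order continuity enters only through the fact that the lattice is an ideal in its bidual. The argument also covers K\"othe function spaces with Fatou norm, with no positivity assumption on $T$.
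\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the approximation of almost band preserving operators by band preserving ones. A subspace $Y$ of a Banach lattice $E$ is an \emph{ideal} if $|x|\leq|y|$ and $y\in Y$ force $x\in Y$. An ideal is a \emph{band} if it contains the supremum of each of its subsets that has one in $E$. An operator on $E$ is \emph{band preserving} (\emph{BP}) if it leaves every band invariant. Clearly $R$ is BP if $|Rx|\leq\lambda|x|$ for some $\lambda$ and all $x$. By a theorem of Y.~Abramovich, A.~Veksler and A.~Koldunov \cite{AVK}, there are no other examples.

T.~Oikhberg and P.~Tradacete \cite{OT} call an operator $T$ on $E$ \emph{$\vr$-band preserving} (\emph{$\vr$-BP}) if
$$
\big\| |Tx|\wedge y \big\|\leq\vr\|x\|
\qquad\text{whenever } y\geq0 \text{ and } y\perp x.
$$
Their main result \cite[Theorem 5.1]{OT} states that, if $E$ is order continuous and $T\in B(E)$ is $\vr$-BP, then some BP operator $R$ satisfies $\|R\|\leq\|T\|$ and $\|T-R\|\leq4\vr$. They also obtain stability on $C(K)$ spaces and, for positive operators, on Dedekind complete lattices with Fatou norm. For general Banach lattices they show that it fails.

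Their proof of the main result, the only one we know of, travels to the dual and back. It shows that $T^*$ is $\vr$-BP, compresses $T^*$ along finite partitions of the identity, and takes a weak$^*$ limit in $B(E^*)$. The limit is BP because band projections on $E^*$ are weak$^*$ continuous. The description of BP operators quoted above is then used to recognize the limit as an adjoint, and finally band preservation is carried back to $E$.

We keep the idea of averaging, but apply it to $T$ itself. The average takes values in $E^{**}$, and we make no attempt to show that they lie in $E$. Instead we discard their part disjoint from $E$, which costs nothing in either norm estimate. The operator $R$ that remains commutes with \emph{all} band projections of $E^{**}$, and one well chosen projection then gives $|Rx|\leq\|T\|\,|x|$. This inequality shows both that $R$ maps into $E$ and that $R$ is BP. We thus have no need for the duality theory of $\vr$-BP operators \cite[Proposition 2.11]{OT}, the stability theorem on $E^*$ \cite[Lemma 5.4]{OT}, the weak$^*$ continuity of band projections on $E^*$, or the theorem of \cite{AVK}.

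Each of the tools has a history. That $E$ is an ideal in $E^{**}$ is already exploited in \cite{OT}, and the compressions used there are averages over finite groups of sign changes. Distance estimates of this kind are classical for von Neumann algebras, see E.~Christensen \cite{Chr}, and also \cite{AEGV} for non-commutative $L^p$-spaces. Invariant means on the group of sign changes appear, for instance, in \cite[Lemma 3.10]{CFG} and \cite{DKO}. Following a weak$^*$ limit in the bidual by a band projection is a device of A.~Bukhvalov and G.~Lozanovskii \cite{BL}. Our last step is an abstract form of the usual proof that a bounded multiplication operator has a bounded symbol (cf.~\cite[Proposition 2.7]{OT}). The contribution of this note is to combine these tools so that the passage through $E^*$ disappears.

Section \ref{s:basic} fixes the facts we need about band projections. The theorem is proved in Section \ref{s:stability}. In Section \ref{s:kothe}, which is not needed for that proof, we apply the same argument to K\"othe spaces with Fatou norm.

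Our terminology follows \cite{A-B} and \cite{M-N}. We write $B(E)$ for the bounded operators on $E$, and regard $E$ as a sublattice of $E^{**}$. Results from \cite{OT} and \cite{CFG} are numbered as in the arXiv versions.

\section{Basic properties of band projections}\label{s:basic}

The following facts are elementary (see \cite[Section 1.2]{M-N} or \cite[Chapter 1]{A-B}). The band projections on a Banach lattice are the operators $P$ with $P^2=P$ and $0\leq P\leq I$. They satisfy $|Px|=P|x|$, and the range and kernel of $P$ are mutually disjoint bands. Band projections commute and form a Boolean algebra, with complement $P^\perp=I-P$ and symmetric difference $P\triangle Q=(P-Q)^2$. In a Dedekind complete Banach lattice, and so in any dual one, every band is the range of a band projection.

We note two consequences. First, $(P-Q)^3=P-Q$, so $P-Q$ has the same kernel as $P\triangle Q$, and this kernel is a band. Hence \emph{two band projections that agree on a set agree on the band it generates}.

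Second, $(I-2P)(I-2Q)=I-2(P\triangle Q)$. Hence the \emph{sign changes} $U=I-2P$, where $P$ runs over the band projections on $E$, form an abelian group $G$ in which $U^2=I$. They are isometries, since $|Ux|=|P^\perp x-Px|=|x|$.

\begin{lemma}\label{l:signs}
If $T\in B(E)$ is $\vr$-BP, then $\|T-UTU\|\leq4\vr$ for every $U\in G$.
\end{lemma}

\begin{proof}
Let $P$ be a band projection and $x\in E$. The element $y=P|TP^\perp x|$ is disjoint from $P^\perp x$, and $0\leq y\leq|TP^\perp x|$. Therefore
$$
\|PTP^\perp x\|=\|y\|=\big\||TP^\perp x|\wedge y\big\|\leq\vr\|P^\perp x\|\leq\vr\|x\|.
$$
Likewise $\|P^\perp TP\|\leq\vr$. For $U=I-2P$ we have $T-UTU=2(PTP^\perp+P^\perp TP)$, and the estimate follows.
\end{proof}

\section{Stability on order continuous lattices}\label{s:stability}

A Banach lattice $E$ is \emph{order continuous} if $x_\alpha\downarrow0$ implies $\|x_\alpha\|\to0$. This holds if and only if $E$ is an ideal in $E^{**}$ \cite[Theorem 2.4.2]{M-N}, and we use the hypothesis in this form only.

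\begin{theorem}[Oikhberg--Tradacete]\label{t:main}
Let $T\in B(E)$ be an $\vr$-BP operator on an order continuous Banach lattice $E$. Then there is a BP operator $R\in B(E)$ with $\|R\|\leq\|T\|$ and $\|T-R\|\leq4\vr$.
\end{theorem}

We first average $T$ over $G$. This step works in any Banach lattice.

\begin{lemma}\label{l:average}
If $T\in B(E)$ is $\vr$-BP, then there is an operator $A:E\to E^{**}$ such that $\|A\|\leq\|T\|$, $\|T-A\|\leq4\vr$, and $AP=P^{**}A$ for every band projection $P$ on $E$.
\end{lemma}

\begin{proof}
Being abelian, $G$ has an invariant mean $f\mapsto\int f\,dm$, that is, a translation invariant functional of norm one on $\ell_\infty(G)$ with $\int1\,dm=1$. (The finite subgroups of $G$ form a directed family with union $G$, so any weak$^*$ cluster point of the averages over them will do.) Define $A$ by
$$
\langle Ax,x^*\rangle=\int\langle UTUx,x^*\rangle\,dm(U)
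\qquad(x\in E,\ x^*\in E^*).
$$
The norm estimates follow from $\|UTU\|=\|T\|$ and Lemma \ref{l:signs}. For $V\in G$, the substitution $U\mapsto UV$ turns $UTUV$ into $VUTU$. Hence $AV=V^{**}A$, and it remains to take $V=I-2P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $J$ be the band projection of $E^{**}$ onto the band generated by $E$, and set $R=JA:E\to E^{**}$. Since $\|J\|\leq1$ and $T-R=J(T-A)$, we have
$$
\|R\|\leq\|T\|\qquad\text{and}\qquad\|T-R\|\leq4\vr.
$$

Let $Q$ be any band projection on $E^{**}$. As $E$ is an ideal, $Q$ restricts to a band projection $P$ on $E$. Now $P^{**}$ is also a band projection on $E^{**}$, and it agrees with $Q$ on $E$, hence on the range of $J$. Thus, for $x\in E$,
\begin{equation}\label{eq:commute}
QRx=P^{**}JAx=JP^{**}Ax=JAPx=RQx.
\end{equation}

Fix $x\in E$ and $\lambda>\|T\|$. Put $v=|Rx|-\lambda|x|$, and let $Q$ be the band projection of $E^{**}$ onto the band generated by $v_+$. By \eqref{eq:commute},
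\begin{equation}\label{eq:level}
0\leq v_+=Qv=|RQx|-\lambda|Qx|.
\end{equation}
Hence $\lambda\|Qx\|\leq\|RQx\|\leq\|T\|\,\|Qx\|$, which forces $Qx=0$. Then \eqref{eq:level} gives $v_+=0$, that is,
$$
|Rx|\leq\lambda|x|.
$$
Since $E$ is an ideal in $E^{**}$, this shows that $R$ maps $E$ into $E$. It also shows that $R$ leaves every ideal of $E$ invariant, so $R$ is BP.
\end{proof}

\begin{remark}
Letting $\lambda\downarrow\|T\|$ gives $|Rx|\leq\|T\|\,|x|$. For $\vr=0$ we have $R=T$. So the inequality $|Tx|\leq\|T\|\,|x|$ for bounded BP operators, which \cite{OT} takes as an input on $E^*$, comes out on $E$ as a by-product.
\end{remark}

\section{\texorpdfstring{$\vr$}{epsilon}-BP operators on K\"othe spaces}\label{s:kothe}

Let $E$ be a K\"othe function space on a $\sigma$-finite measure space \cite[Definition 1.b.17]{LT2}. Its K\"othe dual $E'$ consists of the measurable functions $g$ such that $fg$ is integrable for all $f\in E$. It is an ideal in $E^*$ and, with the dual norm, is again a K\"othe function space \cite[Section 1.b]{LT2}. We say that $E$ has \emph{Fatou norm} if $\|f_n\|\to\|f\|$ whenever $f\in E$ and $0\leq f_n\uparrow f$ almost everywhere. In that case the natural map $E\to(E')^*$ is isometric \cite[Proposition 1.b.18]{LT2}.

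For positive $T$, the next statement is a special case of \cite[Proposition 5.2]{OT}.

\begin{proposition}\label{p:kothe}
Let $T\in B(E)$ be an $\vr$-BP operator on a K\"othe function space $E$ with Fatou norm. Then there is a BP operator $R\in B(E)$ with $\|R\|\leq\|T\|$ and $\|T-R\|\leq4\vr$.
\end{proposition}

\begin{proof}
The Banach lattice $F=(E')^*$ is Dedekind complete and contains $E$ isometrically. Moreover, $E$ is an ideal in $E''$, which is an ideal in $F$. The restriction map $\rho:E^{**}\to F$ is a contraction, and is the identity on $E$.

If $P$ is a band projection on $E$, then $0\leq P^*\leq I$, so $P^*$ leaves the ideal $E'$ invariant. Hence $\widetilde P=(P^*|_{E'})^*$ is a band projection on $F$ with $\widetilde P\rho=\rho P^{**}$. In particular, $\widetilde P$ extends $P$. With $A$ as in Lemma \ref{l:average}, we get
$$
\|\rho A\|\leq\|T\|,\qquad\|T-\rho A\|\leq4\vr,\qquad(\rho A)P=\widetilde P(\rho A).
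$$
The proof of Theorem \ref{t:main} now applies word for word, with $F$, $\rho A$ and $\widetilde P$ in place of $E^{**}$, $A$ and $P^{**}$.
\end{proof}

\end{document}
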